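\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\renewcommand{\P}{\mathcal P}
\newcommand{\cc}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ut}{\widetilde U}
\newcommand{\E}{\mathsf E}
\newcommand{\HH}{\mathsf H}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathsf F}
\newcommand{\y}{\mathsf y}
\newcommand{\n}{\mathbf n}
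\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The algebra of $\ell$-root operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cc_\P$ be the category of finite-dimensional modules over a quantum loop algebra $U_q(\mathcal L\g)$ whose $\ell$-weights have their poles in prescribed sets $\P$. Young introduced raising and lowering operators of definite $\ell$-weight on these modules. We determine the algebra of these operators, for all $\P$ and all $q$ that are not roots of unity. It is the complete algebra $\B$ defined by Young's quadratic relations alone. We show that $\B$ is an inverse limit of finite-dimensional algebras and that its finite-dimensional modules are exactly the objects of $\cc_\P$. We construct a topological basis of $\B$ and decide when $U_q(\mathcal L\g)\to\B$ is injective. The Serre-type relations in Young's preprint turn out to fail on some simple modules. We give their correct form, and use it to extend the correspondence of modules to every symmetrizable Kac--Moody algebra.
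\end{abstract}

\maketitle

\section{Introduction}
Much of what is known about finite-dimensional modules over quantum loop algebras is phrased in terms of $\ell$-weights and $q$-characters \cite{FR,FM}; see \cite{CH} for a survey. Subcategories cut out by restricting the spectral parameters are central to the links with cluster algebras and quiver varieties \cite{HL,Fu}. This paper describes, by generators and relations, the algebra that governs such a subcategory.

Let $\g$ be a complex simple Lie algebra and $U=U_q(\mathcal L\g)$. For a tuple $\P=(\P_i)_{i\in I}$ of subsets of $\Cx$, let $\cc_\P$ consist of the finite-dimensional $U$-modules whose $\ell$-weights have their poles in $\P$. Young \cite{Y} observed that on such modules the Drinfeld generators take the form
\begin{equation}\label{intro}
x^\pm_{i,n}=\sum_{a\in\P_i}\sum_{m\ge0}\binom nm a^n E^\pm_{i,a,m},
\end{equation}
where $E^\pm_{i,a,m}$ multiplies $\ell$-weights by the simple $\ell$-root $A_{i,a}$ or its inverse. For $q$ transcendental and $\P$ finite, he defined a complete algebra $\A$ on these \emph{$\ell$-root operators}. Its relations are of two kinds: quadratic ones, and cyclic analogues of the Serre relations. His main theorem \cite[Theorem 4.4]{Y} asserts that \eqref{intro} gives a homomorphism $U\to\A$ along which all objects of $\cc_\P$ are pulled back.\footnote{All references to \cite{Y} are to the arXiv text dated July 2012. We have not compared it with the journal version.} This leaves open whether the list of relations is complete, whether $\A$ has other modules, how large it is, and how much of $U$ it retains.

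\medskip

In the present paper these questions are settled for all $\P$, finite or not, and all $q$ that are not roots of unity. Let $\B$ be the complete algebra defined by the quadratic relations \emph{alone}. Our main result, Theorem \ref{main}, says that there is still a homomorphism $\theta:U\to\B$, that pull-back is an isomorphism from the category of finite-dimensional $\B$-modules onto $\cc_\P$, and that $\B$ is the endomorphism algebra of the forgetful functor on $\cc_\P$. Moreover $\theta$ is injective, except for an explicit class of tuples $\P$ for which $\B$ has dimension $2^{|I|}$. Theorem \ref{basis} gives a topological basis of $\B$.

The key point (Lemma \ref{wedge} and Proposition \ref{finite}) is that the $\ell$-root operators at one node behave like the generators of an exterior algebra. Once all but finitely many of them are set to zero, the quadratic relations force integrability, then the Serre relations, and finally finite-dimensionality.

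It follows that any further relation either holds in $\B$ already or fails somewhere in $\cc_\P$. For adjacent nodes and large $\P$, the cyclic relations of \cite{Y} fail. For instance, the $U_q(\mathcal L\mathfrak{sl}_3)$-module $L(Y_{1,q^{-1}}^2Y_{1,q}Y_{2,1}^2)$ is not pulled back from $\A$ (Proposition \ref{counter}). So our theorem corrects that of \cite{Y} as well as strengthening it. For $\g=\slt$ and finite $\P$ one has $\A=\B$.

\medskip

Our results bear on three of the questions raised in the introduction of \cite{Y}.
\begin{itemize}
\item \emph{Bases.} The basis of Theorem \ref{basis} depends on a choice of monomial bases of the local Weyl modules. We make this choice explicit only for $\slt$ (\S\ref{rankone}). The completed triangular decomposition fails in $\B$ even when $\P$ is stable under $q^{\pm1}$ (\S\ref{triang}).
\item \emph{Coproducts.} The standard coproduct extends to $\B$, and the Drinfeld coproduct does not, outside the degenerate case above (\S\ref{coprod}).
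\item \emph{Kac--Moody algebras.} With corrected cyclic relations, and with finiteness imposed vector by vector, pull-back is an isomorphism of categories for every symmetrizable Cartan matrix. This covers all $\ell$-weight modules, integrable or not (Theorem \ref{km}).
\end{itemize}

Several ingredients have precedents. Subcategories defined by poles in a $q$-stable set were studied by Gautam and Toledano Laredo \cite{GTL}, who also showed, following Levendorskii, that Serre relations are automatic on integrable modules. Gautam and Wendlandt \cite{GW} determined the poles of all finite-dimensional Yangian modules, and Propositions \ref{poles} and \ref{adm} are the loop analogues of their results. Our basis is modelled on the cell filtration of Beck and Nakajima \cite{BN}. The closest earlier description of such a category by a complete algebra is that of Fujita \cite{Fu}, who treated the blocks of the categories $\cc_Q$ in types ADE using convolution algebras. Cyclic relations with polynomial coefficients are familiar in the theory of shuffle algebras \cite{NSS,N}.

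\smallskip

The plan is as follows. In \S\ref{back} we fix notation and state the results we quote. The $\ell$-root operators and the categories $\cc_\P$ are discussed in \S\ref{cats}. The algebra $\B$ is defined, and the theorems are stated, in \S\ref{statement}. They are proved in \S\ref{proofs} and \S\ref{serre}. Examples and consequences are collected in \S\ref{apps}.

\section{Background: quantum loop algebras and Weyl modules}\label{back}
\subsection{Cartan data}
Let $(C_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix and $\g$ its Kac--Moody algebra. Choose coprime positive integers $r_i$ such that $B_{ij}=r_iC_{ij}$ is symmetric. By ``$\g$ is simple'' we mean finite-dimensional and simple. In that case $Q$ is the root lattice, $\omega_i$ are the fundamental weights, $r^\vee=\max r_i$, $h^\vee$ is the dual Coxeter number, and $\bar\jmath$ is defined by $\omega_{\bar\jmath}=-w_0\omega_j$.

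Throughout, $q\in\Cx$ is not a root of unity, $q_i=q^{r_i}$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$.

\subsection{Quantum loop algebras}
We use the presentation of \cite[Proposition 2.1]{Y}, with the modes indexed by Laurent polynomials. Let $\Ut$ be generated by $k_i^{\pm1}$ and by elements $x_i^\pm[f]$, $\Phi_i[f]$ depending linearly on $f\in\C[z^{\pm1}]$. The relations are that the $k_i$ and $\Phi_j[f]$ all commute, and
\begin{gather}
k_ix_j^\pm[f]k_i^{-1}=q^{\pm B_{ij}}x_j^\pm[f],\qquad \Phi_i[1]=\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\label{R1}\\
\bigl[x_i^+[f],x_j^-[g]\bigr]=\delta_{ij}\Phi_i[fg],\label{R2}\\
G[zf]\,x_j^\pm[g]-q^{\pm B_{ij}}G[f]\,x_j^\pm[zg]=q^{\pm B_{ij}}x_j^\pm[g]\,G[zf]-x_j^\pm[zg]\,G[f]\label{R3}
\end{gather}
for $G\in\{x_i^\pm,\Phi_i\}$. The algebra $U=U_q(\mathcal L\g)$ is the quotient of $\Ut$ by the Serre relations
\begin{equation}\label{Serre}
\sum_{\sigma\in\mathfrak S_s}\sum_{r=0}^s(-1)^r\binom sr_{\!q_i}x_i^\pm[f_{\sigma(1)}]\cdots x_i^\pm[f_{\sigma(r)}]\,x_j^\pm[f_0]\,x_i^\pm[f_{\sigma(r+1)}]\cdots x_i^\pm[f_{\sigma(s)}]=0,
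\end{equation}
where $i\ne j$ and $s=1-C_{ij}$. The usual generators are $x^\pm_{i,n}=x_i^\pm[z^n]$ and the coefficients of
\[
\phi_i^\pm(u)=k_i^{\pm1}\pm(q_i-q_i^{-1})\sum_{n\ge1}\Phi_i[z^{\pm n}]u^{\pm n}=k_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{n\ge1}h_{i,\pm n}u^{\pm n}\Bigr).
\]
In $\Ut$ one has (see \cite{H})
\begin{equation}\label{hx}
\bigl[h_{i,n},x_j^\pm[f]\bigr]=\pm\tfrac1n[nB_{ij}]_q\,x_j^\pm[z^nf].
\end{equation}
In any quotient $D$ of $\Ut$, let $D^\pm$ be the subalgebra generated by the $x_i^\pm[f]$, and $D^0$ that generated by the $k_i^{\pm1}$ and $\Phi_i[f]$. By \eqref{R2} and \eqref{hx}, $D=D^-D^0D^+=D^-D^+D^0$. The generators with index $i$ generate a subalgebra $D_i$, which is a quotient of $U_{q_i}(\mathcal L\slt)$. There is an anti-involution $*$ of $\Ut$ that exchanges $x_i^+[f]$ with $x_i^-[f]$ and fixes $\Ut^0$ pointwise.

\subsection{Finite-dimensional modules}
The $\ell$-weights $\gamma$ of a module $V$ are the characters of $U^0$ with nonzero generalized eigenspace $V_\gamma$. For those we meet, the values on $\phi_i^\pm(u)$ are the two expansions of one rational function $\gamma_i(u)$, and we identify $\gamma$ with $(\gamma_i(u))_{i\in I}$. As in \cite{Y}, put
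\[
(Y_{i,a})_j(u)=\Bigl(q_i\frac{1-q_i^{-2}au}{1-au}\Bigr)^{\delta_{ij}},\qquad
(A_{i,a})_j(u)=q^{B_{ij}}\frac{1-q^{-B_{ij}}au}{1-q^{B_{ij}}au}.
\]
We say that $\gamma$ has a \emph{pole at $(i,a)$} if $\gamma_i(u)$ has a pole at $u=a^{-1}$. For a Laurent monomial in the $Y$'s, the order of this pole is the exponent of $Y_{i,a}$ minus that of $Y_{i,aq_i^2}$.

Let $\g$ be simple. On a finite-dimensional module the $k_i$ are diagonalizable, and a vector has weight $\sum\mu_i\omega_i$ if each $k_i$ acts on it by $\pm q_i^{\mu_i}$. We call
\begin{equation}\label{dom}
\gamma=\epsilon\,Y_{j_1,b_1}\cdots Y_{j_n,b_n},\qquad \epsilon\in\{\pm1\}^I,
\end{equation}
\emph{dominant}, and write $\lambda_i=\#\{k:j_k=i\}$. We give $U$ its standard Hopf structure, and quote the following facts.
\begin{enumerate}[(F1)]
\item The finite-dimensional simple modules are the modules $L(\gamma)$ of dominant highest $\ell$-weight \cite[Chapter 12]{CP2}. The module $L(\gamma)$ is a subquotient of
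\begin{equation}\label{tensor}
L(\epsilon)\otimes L(Y_{j_1,b_1})\otimes\dots\otimes L(Y_{j_n,b_n}),
\end{equation}
with the same one-dimensional highest and lowest weight spaces.
\item The $\ell$-weights of a tensor product are the products of those of the factors. The $A_{i,a}$ are multiplicatively independent. The lowest $\ell$-weight of $L(Y_{j,b})$ is $Y^{-1}_{\bar\jmath,\,bq^{r^\vee h^\vee}}$. The module \eqref{tensor} is simple for generic $b_1,\dots,b_n$. See \cite{FR,FM}.
\item The local Weyl module $W(\gamma)$, that is, the universal finite-dimensional module generated by a highest $\ell$-weight vector of $\ell$-weight $\gamma$, is isomorphic to \eqref{tensor} for a suitable order of the factors \cite[\S6]{CM}; see also \cite{CH}.
\item Let $\g=\slt$, so that $A_b=Y_bY_{bq^2}$. Up to a factor $L(\epsilon)$, each simple module is a tensor product of modules $L(Y_bY_{bq^2}\cdots Y_{bq^{2k}})$. The $\ell$-weights of such a factor are obtained from the highest one by multiplying successively by $A^{-1}_{bq^{2k}},\dots,A_b^{-1}$ \cite{CP1,FR}.
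\item Define $P_i(u)\in1+uU^0[[u]]$ by $\phi_i^+(u)=k_iP_i(q_i^{-2}u)/P_i(u)$. If a vector $v$ of weight $\sum\lambda_i\omega_i$ in a finite-dimensional module is killed by all $x_i^+[f]$, then $P_i(u)v$ is a polynomial in $u$ of degree at most $\lambda_i$ \cite[\S3]{CP1}, \cite{CP3}.
\end{enumerate}

\section{Supports, and the categories $\cc_\P$}\label{cats}
\subsection{The $\ell$-root operators}
Fix arbitrary subsets $\P_i\subset\Cx$. Map $\C[z^{\pm1}]$ to $\OO_i=\prod_{a\in\P_i}\C[[t]]$ by $f\mapsto(f(a(1+t)))_a$. By the Chinese remainder theorem, $\OO_i$ is the completion of $\C[z^{\pm1}]$ along the ideals generated by polynomials with all roots in $\P_i$. Let $e_{a,m}\in\OO_i$ be $t^m$ in the factor $a$ and zero elsewhere. Then
\begin{equation}\label{eam}
ze_{a,m}=a(e_{a,m}+e_{a,m+1}),\qquad e_{a,m}e_{b,n}=\delta_{ab}e_{a,m+n},\qquad 1=\sum_ae_{a,0}.
\end{equation}

\begin{defn}
A $\Ut$-module $V$ is \emph{supported on $\P$} if for all $v\in V$ and $i\in I$ there is a nonzero polynomial $p$, with all roots in $\P_i$, such that $x_i^\pm[pf]v=0$ for every $f$.
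\end{defn}

By \eqref{R2} the same condition then holds for $\Phi_i$. So $x_i^\pm[f]$ and $\Phi_i[f]$ make sense on $V$ for all $f\in\OO_i$, by continuity. Put
\[
E^\pm_{i,a,m}=x_i^\pm[e_{a,m}],\qquad H_{i,a,m}=\Phi_i[e_{a,m}].
\]
These operators preserve submodules, almost all of them kill any given vector, and enlarging $\P$ only adds zero operators. We have
\begin{equation}\label{theta}
x_i^\pm[z^n]=\sum_{a,m}\binom nma^nE^\pm_{i,a,m},\qquad \Phi_i[z^n]=\sum_{a,m}\binom nma^nH_{i,a,m},
\end{equation}
which are the formulas of \cite[Theorem 4.4]{Y} written in modes. By \eqref{hx},
\begin{equation}\label{hE}
[h_{j,n},E^\pm_{i,a,m}]=\pm\tfrac1n[nB_{ij}]_q\,a^n\sum_{k\ge0}\binom nkE^\pm_{i,a,m+k},
\qquad\text{whence}\qquad E^\pm_{i,a,m}V_\mu\subset V_{\mu A_{i,a}^{\pm1}}.
\end{equation}
The series $\sum_{n\ge1}\binom nm(au)^n$ is rational, with a single pole, of order $m+1$, at $a^{-1}$. Hence the eigenvalues $\gamma(H_{i,a,m})$ on $V_\gamma$ are linear coordinates for the principal part of $\gamma_i(u)$ at $a^{-1}$. The pole has order at most $N$ exactly when they vanish for all $m\ge N$.

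The next lemma is the usual rationality argument; cf.\ \cite{GTL}.

\begin{lem}\label{rational}
A module that is locally finite over $\Ut^0$ is supported on $(\Cx)_{i\in I}$.
\end{lem}
\begin{proof}
Let $X$ and $X'\supset x_i^\pm[1]X$ be finite-dimensional $\Ut^0$-stable subspaces. By \eqref{hx}, every $x_i^\pm[f]$ maps $X$ to $X'$, and the $f$ for which this map is zero form an ideal. That ideal has finite codimension, so it is nonzero.
\end{proof}

\subsection{Poles determine the support}
Let $V=\bigoplus_{n\in\Z}V_n$ be a graded space. Call an operator $F$ of degree $-2$ \emph{Lefschetz} if $V$ is a directed union of finite-dimensional, graded, $F$-stable subspaces $X$ such that $F^n:X_n\to X_{-n}$ is bijective for all $n\ge0$. The standard example is $x_i^-[1]$ on a locally finite $U_{q_i}(\slt)$-module, where $k_i$ has eigenvalues $\pm q_i^n$ on $V_n$.

\begin{lem}\label{lef}
An operator $Z$ of degree $d>0$ that commutes with a Lefschetz operator $F$ is zero.
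\end{lem}
\begin{proof}
The space $V$ is spanned by vectors $F^kv$ with $v\in V_n$, $n\ge0$ and $F^{n+1}v=0$. For such $v$ we have $Zv\in V_{n+d}$ and $F^{n+d}Zv=0$. So $Zv=0$.
\end{proof}

\begin{prop}\label{poles}
Let $\g=\slt$, let $V$ be a finite-dimensional module and let $a\in\Cx$. The following are equivalent:
\begin{enumerate}[(a)]
\item all $E^\pm_{a,m}$ vanish on $V$;
\item no $\ell$-weight of $V$ has a pole at $a$;
\item $Y_a$ does not divide the highest $\ell$-weight of any composition factor of $V$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) implies (b) because $H_{a,m}=[E^+_{a,m},E^-_{a,0}]$.

Suppose $Y_a$ divides $\gamma$. By (F4), replacing every factor $Y_{aq^{2k}}$ of $\gamma$ with $k\ge1$ by $Y^{-1}_{aq^{2k+2}}$ gives an $\ell$-weight of $L(\gamma)$. In it $Y_a$ has positive exponent and $Y_{aq^2}$ does not occur, so it has a pole at $a$. Thus (b) implies (c).

Assume (c). By (F4), the $\ell$-weights of any one composition factor differ by products of $A_b^{\pm1}$ with $b\ne a$. By \eqref{hE}, the $E^\pm_{a,m}$ vanish on that factor. So $F=x^-[1-e_{a,0}]$ acts on each composition factor as $x^-[1]$, and is therefore Lefschetz on $V$. By \eqref{R2}, $E^+_{a,m}$ commutes with $F$, and Lemma \ref{lef} gives $E^+_{a,m}=0$. Reversing the grading and exchanging $+$ with $-$ gives $E^-_{a,m}=0$.
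\end{proof}

\begin{rem}
For Yangians this is proved in \cite{GW}. Here it replaces \cite[Lemma 3.3]{Y}, which as stated fails for $L(Y_{aq^2})\oplus L(Y_{aq^{-2}})$ and $\P=\{aq^{2},aq^{-2}\}$.
\end{rem}

\subsection{The categories $\cc_\P$}
Let $\g$ be simple. As in \cite{Y}, $\cc_\P$ is the full subcategory of finite-dimensional $U$-modules whose $\ell$-weights have no pole at any $(i,a)$ with $a\notin\P_i$. It is closed under subquotients, extensions and tensor products. Applying Proposition \ref{poles} to each $U_i$, we see that
\begin{equation}\label{CP}
\text{$\cc_\P$ consists of the finite-dimensional $U$-modules supported on $\P$.}
\end{equation}
Define finite sets $\Sigma_{ij}\subset q^\Z$ by
\[
Y_{j,1}\,Y_{\bar\jmath,\,q^{r^\vee h^\vee}}=\prod_{i,a}A_{i,a}^{\nu_{ij}(a)},\qquad \Sigma_{ij}=\{a:\nu_{ij}(a)>0\}.
\]
The left side is the ratio of the highest and lowest $\ell$-weights of $L(Y_{j,1})$, so $\nu_{ij}(a)\ge0$. For $\mathfrak{sl}_3$, for example, $\Sigma_{11}=\Sigma_{22}=\{1\}$ and $\Sigma_{12}=\Sigma_{21}=\{q\}$.

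\begin{defn}
A pair $(j,b)\in I\times\Cx$ is \emph{admissible} if $b\,\Sigma_{ij}\subset\P_i$ for all $i$. Let $\mathcal D_\P$ be the set of dominant $\ell$-weights \eqref{dom} in which every $(j_k,b_k)$ is admissible.
\end{defn}

\begin{prop}\label{adm}
$L(\gamma)$ lies in $\cc_\P$ if and only if $\gamma\in\mathcal D_\P$. In that case so does $W(\gamma)$.
\end{prop}
\begin{proof}
Let $\bar\gamma$ be the lowest $\ell$-weight of $L(\gamma)$. The module is generated from its highest vector by the $E^-$, and from its lowest vector by the $E^+$. So for each $\ell$-weight $\mu$, both $\gamma/\mu$ and $\mu/\bar\gamma$ are products of simple $\ell$-roots. By \eqref{hE} and the independence of these, some $E^\pm_{i,a,m}$ is nonzero on $L(\gamma)$ if and only if $A_{i,a}$ occurs in $\gamma/\bar\gamma$. By (F1) and (F2), this happens exactly when $a\in\bigcup_kb_k\Sigma_{ij_k}$. The last statement follows from (F3).
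\end{proof}

\section{The algebra $\B$ and statement of results}\label{statement}
\subsection{Defining relations}
Consider generators $\K_i^{\pm1}$, $\E^\pm_{i,a,m}$, $\HH_{i,a,m}$, where $i\in I$, $a\in\P_i$, $m\ge0$. The \emph{quadratic relations} \cite[(4.1)--(4.6)]{Y} say that the $\K$'s and $\HH$'s all commute, and
\begin{gather*}
\K_i\E^\pm_{j,b,n}\K_i^{-1}=q^{\pm B_{ij}}\E^\pm_{j,b,n},\qquad \sum_{a\in\P_i}\HH_{i,a,0}=\frac{\K_i-\K_i^{-1}}{q_i-q_i^{-1}},\\
[\E^+_{i,a,m},\E^-_{j,b,n}]=\delta_{ij}\delta_{ab}\HH_{i,a,m+n},\\
a(\G_m+\G_{m+1})\E_n-q^{\pm B_{ij}}b\,\G_m(\E_n+\E_{n+1})=q^{\pm B_{ij}}a\,\E_n(\G_m+\G_{m+1})-b(\E_n+\E_{n+1})\G_m.
\end{gather*}
In the last line $\E_n=\E^\pm_{j,b,n}$, and $\G_m$ is either $\E^\pm_{i,a,m}$ or $\HH_{i,a,m}$. A \emph{smooth representation} is a vector space with operators satisfying these relations, in which each vector is killed by all but finitely many $\E$'s and $\HH$'s.

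\begin{prop}\label{dict}
The formulas \eqref{theta}, with $k_i=\K_i$, give an isomorphism from the category of smooth representations to that of $\Ut$-modules supported on $\P$.
\end{prop}
\begin{proof}
In either setting, operators $x_i^\pm[f]$ and $\Phi_i[f]$ are defined for $f\in\OO_i$. Applied to a fixed vector, a product of them is multilinear in its arguments and depends on only finitely many coefficients of each. So a defining relation of $\Ut$ holds for Laurent polynomials if and only if it holds for all arguments in the rings $\OO_i$, if and only if it holds for the $e_{a,m}$. By \eqref{eam}, the last condition is the list of quadratic relations.
\end{proof}

\subsection{Completion}
A \emph{level} is a finitely supported family $\n=(n_{i,a})_{i\in I,a\in\P_i}$ of nonnegative integers. Let $\B_\n$ be the algebra defined by the quadratic relations together with $\E^\pm_{i,a,m}=\HH_{i,a,m}=0$ for $m\ge n_{i,a}$. Set
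\[
\B=\varprojlim_\n\B_\n.
\]
For finite $\P$ this is the construction of \cite[\S4.2]{Y}, with the relations \cite[(4.7)]{Y} left out. Let $p_i=\prod_a(z-a)^{n_{i,a}}$. The $e_{a,m}$ with $m<n_{i,a}$ form a basis of $\C[z^{\pm1}]/(p_i)$, so \eqref{theta} gives compatible isomorphisms
\begin{equation}\label{trunc}
\Ut\big/\bigl\langle x_i^\pm[p_if]:i\in I,\ f\in\C[z^{\pm1}]\bigr\rangle\ \cong\ \B_\n.
\end{equation}
In particular $*$ passes to $\B_\n$ and to $\B$.

\subsection{Main results}
\begin{thm}\label{main}
Let $\g$ be simple, let $q$ not be a root of unity, and let $\P$ be arbitrary.
\begin{enumerate}[(i)]
\item The formulas \eqref{theta} and $k_i\mapsto\K_i$ define a homomorphism $\theta:U\to\B$. Each $\B_\n$ is finite-dimensional, and $U$ maps onto it.
\item Pull-back by $\theta$ is an isomorphism from the category of all finite-dimensional $\B$-modules, with no continuity assumed, onto $\cc_\P$. It identifies $\B$ with the algebra of natural endomorphisms of the forgetful functor from $\cc_\P$ to vector spaces.
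\item If some pair $(j,b)$ is admissible, then $\theta$ is injective. If none is, then $\B=\C[\K_i]_{i\in I}/(\K_i^2-1)_{i\in I}$.
\end{enumerate}
\end{thm}

By (ii), the projection onto the $\ell$-weight space $V_\gamma$ is an element $1_\gamma\in\B$. For each $\gamma\in\mathcal D_\P$, choose monomials $\F^\gamma_1,\dots,\F^\gamma_{d(\gamma)}$ in the $\E^-_{i,a,m}$ that carry the highest vector of $W(\gamma)$ to a basis. By (F3), $d(\gamma)=\prod_k\dim L(Y_{j_k,b_k})$. Put
\[
\y^\gamma_{i,r}=\theta(h_{i,r})-\gamma(h_{i,r}),\qquad i\in I,\quad 1\le r\le\lambda_i.
\]

\begin{thm}\label{basis}
Under the same hypotheses, the elements
\begin{equation}\label{elts}
\F^\gamma_k\ \y\ 1_\gamma\,(\F^\gamma_l)^*,\qquad \gamma\in\mathcal D_\P,\quad 1\le k,l\le d(\gamma),\quad \y\text{ a monomial in the }\y^\gamma_{i,r},
\end{equation}
form a topological basis of $\B$. That is, every infinite linear combination of them converges, and every element of $\B$ is such a combination in exactly one way.
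\end{thm}

\subsection{Cyclic relations}\label{cycdef}
Now let $\g$ be any symmetrizable Kac--Moody algebra. Fix $i\ne j$ and a sign, and put $s=1-C_{ij}$, $i_0=j$ and $i_1=\dots=i_s=i$. Given points $a_k\in\P_{i_k}$, set
\[
R=\C[[t_0,\dots,t_s]],\qquad z_k=a_k(1+t_k),\qquad \ell_{kl}=z_k-q^{\pm B_{i_ki_l}}z_l.
\]
For an ordering $\pi$ of $\{0,\dots,s\}$, let $t_0^{m_0}\cdots t_s^{m_s}X_\pi$ stand for the product of the $\E^\pm_{i_k,a_k,m_k}$ in the order $\pi$. By linearity, $gX_\pi$ is then an operator on any smooth representation, for each $g\in R$.

The points are in \emph{cyclic position} if $a_k=a_0q^{\mp B_{ij}\mp(k-1)B_{ii}}$ for $1\le k\le s$. Then $\ell_{k,k+1}=a_k(t_k-t_{k+1})$, with indices modulo $s+1$, and the other $\ell_{kl}$ are units. Put $\ell'_{k,k+1}=a_k$, and $\ell'_{kl}=\ell_{kl}$ otherwise. Define units
\[
u_\pi=\sgn(\pi)\prod_{k\text{ precedes }l\text{ in }\pi}\ell'_{kl}.
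\]
With $c_r=(r+1,\dots,s,0,1,\dots,r)$, the \emph{cyclic relations} are
\begin{equation}\label{cyc}
\sum_{r=0}^s t_0^{m_0}\cdots t_s^{m_s}\,u_{c_r}X_{c_r}=0,\qquad m_0,\dots,m_s\ge0,
\end{equation}
for all points in cyclic position.

\begin{thm}\label{km}
Let $\g$ be symmetrizable, let $q$ not be a root of unity, and let $\P$ be arbitrary.
\begin{enumerate}[(i)]
\item The formulas \eqref{theta} give an isomorphism from the category of smooth representations satisfying \eqref{cyc} to that of $U$-modules supported on $\P$. For $\P_i=\Cx$ the latter includes all modules locally finite over $U^0$.
\item A $U$-module locally finite over each $U_i$ is supported on $\P$ if and only if its $\ell$-weights have no pole at any $(i,a)$ with $a\notin\P_i$. In a smooth representation with this local finiteness, \eqref{cyc} holds automatically.
\end{enumerate}
\end{thm}

Part (ii) applies in particular to integrable modules in category $\OO$.

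For $\E^-$ and $\g=\mathfrak{sl}_3$, the relation \eqref{cyc} with all $m_k=0$ reads
\begin{multline*}
(q^{-1}-q+q^{-1}t_0-qt_2)X_{012}+(q^2-q^{-2}+q^2t_2-q^{-2}t_1)X_{201}\\
+(q^{-1}-q+q^{-1}t_1-qt_0)X_{120}=0.
\end{multline*}
The relation \cite[(4.7)]{Y} keeps only the constant terms of these coefficients. The other terms cannot be dropped.

\begin{prop}\label{counter}
Let $\g$ be simple and $C_{ij}<0$. Put $a_k=bq_i^{2k-1-s}$ and $\gamma=Y_{j,b}^s\prod_{k=1}^sY_{i,a_k}^{s+1-k}$. Then
\begin{equation}\label{young}
\sum_{r=0}^s(-1)^r\binom sr_{\!q_i}E^-_{i,a_{r+1},0}\cdots E^-_{i,a_s,0}\,E^-_{j,b,0}\,E^-_{i,a_1,0}\cdots E^-_{i,a_r,0}
\end{equation}
does not kill the highest vector of $L(\gamma)$. So for any finite $\P$ with $L(\gamma)$ in $\cc_\P$, this module is not pulled back from the algebra $\A$ of \cite{Y}.
\end{prop}

\section{Proof of Theorems \ref{main} and \ref{basis}}\label{proofs}
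We first prove finite-dimensionality in rank one, and deduce parts (i) and (ii) of Theorem \ref{main}. Part (iii) uses the Hopf structure of $U$. The basis is obtained last, by deforming the Weyl modules.

\subsection{Finite-dimensionality}
The following is a truncated form of the straightening argument of \cite[Proposition 6.4]{Y}.

\begin{lem}\label{wedge}
Let $\g=\slt$, fix a sign and put $|\n|=\sum n_a$. Order the points $a$ with $n_a>0$ so that $q^{\pm2}a$ precedes $a$ whenever both occur, and order the $\E^\pm_{a,m}$, $m<n_a$, lexicographically. Then $\B_\n^\pm$ is spanned by the $2^{|\n|}$ strictly increasing products of these generators. Any product of more than $|\n|$ generators is zero.
\end{lem}
\begin{proof}
The order exists because $q$ is not a root of unity. Write $N=\C[z^{\pm1}]/(p)=\bigoplus_aN_a$, where $N_a$ is spanned by the $e_{a,m}$. Define $\Psi:N^{\otimes k}\to\B_\n$ by $f_1\otimes\dots\otimes f_k\mapsto x^\pm[f_1]\cdots x^\pm[f_k]$. If $\sigma_l$ exchanges the factors $l$ and $l+1$, then \eqref{R3} says
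\begin{equation}\label{psi}
\Psi\bigl((z_l-q^{\pm2}z_{l+1})(g+\sigma_lg)\bigr)=0\qquad\text{for all }g.
\end{equation}
If $b$ precedes $a$, then $z_1-q^{\pm2}z_2$ is invertible on $N_a\otimes N_b$, so $\Psi(N_a\otimes N_b)\subset\Psi(N_b\otimes N_a)$. Hence we can sort the points, and it remains to treat $N_a^{\otimes k}$.

Let $\Delta=\prod_{l<l'}(z_l-q^{\pm2}z_{l'})$. Since $\Delta/(z_l-q^{\pm2}z_{l+1})$ is $\sigma_l$-invariant, \eqref{psi} shows that $\Psi$ kills $\Delta Z$, where $Z=\sum_l(1+\sigma_l)N_a^{\otimes k}$. The strictly increasing monomials span a complement $Z'$ of $Z$, and both are graded by degree in $t$. On $N_a^{\otimes k}$, the element $\Delta$ is a nonzero constant plus terms of positive degree. Descending induction on the degree gives $N_a^{\otimes k}=\Delta Z+Z'$. All these steps preserve the length of a product, which gives the last statement.
\end{proof}

\begin{prop}\label{finite}
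If $\g=\slt$, then $D=\B_\n$ is finite-dimensional.
\end{prop}
\begin{proof}
If $L(\pm Y_{b_1}\cdots Y_{b_n})$ is a $D$-module, then $n\le|\n|$ by Lemma \ref{wedge}, and all $n_{b_k}>0$ by Proposition \ref{poles}. So $D$ has finitely many finite-dimensional simple modules, and only finitely many $\ell$-weights occur in its finite-dimensional modules.

The algebra $D^0$ is commutative and finitely generated. By Lemma \ref{wedge}, $D=D^-D^+D^0$ is a finitely generated right $D^0$-module, and it is faithful. So for each maximal ideal $\m\subset D^0$, the left $D$-module $D/D\m$ is finite-dimensional and nonzero. In it the class of $1$ is killed by $\m$, so $\m$ is one of the $\ell$-weights above. Thus $D^0$ has finitely many maximal ideals. Hence $D^0$ is finite-dimensional, and so is $D$.
\end{proof}

The next lemma is the argument of Levendorskii and \cite[\S2]{GTL}.

\begin{lem}\label{auto}
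Let $\g$ be symmetrizable. The Serre relations hold on any $\Ut$-module $V$ that is locally finite over each $\Ut_i$.
\end{lem}
\begin{proof}
We treat $x^+$, the other case being symmetric. The left side of \eqref{Serre} defines an $\mathfrak S_s$-invariant linear map $\mathcal S:\C[z_0^{\pm1},\dots,z_s^{\pm1}]\to\End V$. The operator $\mathcal S(z_0^n)$ is a multiple of the ordinary quantum Serre element in $x_i^+[1]$ and $x_j^+[z^n]$. By the standard computation \cite[Chapter 4]{Ja}, which uses only \eqref{R1} and \eqref{R2}, it commutes with $x_i^-[1]$. Its degree is $2s+C_{ij}=s+1>0$, so it vanishes by Lemma \ref{lef}.

By \eqref{hx}, $\ker\mathcal S$ is stable under multiplication by $[nB_{ii}]_q(z_1^n+\dots+z_s^n)+[nB_{ij}]_qz_0^n$ for all $n\ne0$. Over $\C[z_0^{\pm1}]$ these elements generate the ring of $\mathfrak S_s$-invariants. So $\mathcal S$ kills all invariants, and $\mathcal S=0$.
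\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $D=\B_\n$. Each $D_i$ is finite-dimensional by Proposition \ref{finite}, applied with $q_i$ in place of $q$. Lemma \ref{auto}, applied to the regular module, shows that the surjection $\Ut\to D$ of \eqref{trunc} factors through $U$. This defines $\theta$.

The algebra $D^0$ is generated by the commuting finite-dimensional algebras $D^0\cap D_i$, so it is finite-dimensional. In particular the $k_i$ have finitely many joint eigenvalues on $D$. A nonzero element of degree $\sum\beta_j\alpha_j\in Q$ multiplies one of them by $(q^{\sum_jB_{ij}\beta_j})_i$ to give another. As $(B_{ij})$ is invertible, only finitely many degrees occur in $D$. The algebras $D^\pm$ are finitely generated in degrees $\pm\alpha_i$, so they are finite-dimensional. Hence so is $D=D^-D^0D^+$.
\end{proof}

\subsection{The isomorphism of categories}
By part (i), $\B$ is linearly compact. We use the standard facts that a continuous linear map between linearly compact spaces has closed image, and that a closed subspace of finite codimension is open.

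\begin{lem}\label{cont}
Every finite-dimensional $\B$-module $V$ factors through some $\B_\n$.
\end{lem}
\begin{proof}
Assume $V\ne0$. Let $J\subset U$ be its annihilator and write $U=Z\oplus J$ with $1\in Z$. The space $Z$ is finite-dimensional. The algebra $U$ is generated by the finitely many elements $k_i^{\pm1}$, $h_{i,\pm1}$, $x_i^\pm[1]$. Let $j_1,\dots,j_N$ be the $J$-components of the products of these generators with the elements of a basis of $Z$. Then $Z+\sum Uj_l$ is a left ideal containing $1$, so it equals $U$.

The left ideal $\mathcal J=\sum\B\,\theta(j_l)$ is closed. So is $\theta(Z)+\mathcal J$, which is also dense and hence equals $\B$. Thus $\mathcal J$ is open, and it kills $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By \eqref{CP} and \eqref{trunc}, the objects of $\cc_\P$ are the finite-dimensional $U$-modules that factor through one of the surjections $U\to\B_\n$. With Lemma \ref{cont} this gives the isomorphism of categories. The regular module of $\B_\n$ is finite-dimensional, so the forgetful functor on finite-dimensional $\B_\n$-modules has endomorphism algebra $\B_\n$. Now pass to the limit over $\n$.
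\end{proof}

\subsection{Injectivity}
We use the Drinfeld--Jimbo generators $e_i,f_i,k_i$ of $U$, where $i\in I\sqcup\{0\}$ \cite{B}. Their coproducts are $\Delta e_i=e_i\otimes1+k_i\otimes e_i$ and $\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i$. We have $U\cong\widehat U^-\otimes\C[k_\mu]_{\mu\in Q}\otimes\widehat U^+$, where $\widehat U^\pm$ are the two halves of the quantum affine algebra. The spaces $U_{\alpha,\beta}=\sum_\mu\widehat U^-_{-\alpha}k_\mu\widehat U^+_\beta$, with $\alpha,\beta$ in the positive cone of the affine root lattice, form a coalgebra grading. So $U$ is pointed, with group-like elements $k_\mu$.

\begin{lem}\label{prim}
If $\Delta x=x\otimes1+k_\mu\otimes x$, then $x$ is a linear combination of $1-k_\mu$ and of those $e_i$ and $f_ik_i$ for which $k_i=k_\mu$.
\end{lem}
\begin{proof}
We may take $0\ne x\in U_{\alpha,\beta}$. The component of $\Delta$ in $U_{\alpha,0}\otimes U_{0,\beta}$ sends $yk_\nu y'$ to $yk_\nu k_\beta\otimes k_\alpha^{-1}k_\nu y'$, so it is injective. Hence $\alpha=0$ or $\beta=0$. If both vanish, $x$ is a multiple of $1-k_\mu$.

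Suppose $\alpha=0\ne\beta$. The component in $U_{0,\beta}\otimes U_{0,0}$ shows that $x\in\widehat U_\beta^+$. If $\beta$ is not simple, the form of $\Delta x$ shows that $x$ is orthogonal to all products $f_iy$, $y\in\widehat U^-_{\alpha_i-\beta}$, under the Drinfeld pairing $\widehat U^+_\beta\times\widehat U^-_{-\beta}\to\C$. That pairing is nondegenerate whenever $q$ is not a root of unity \cite{T}. So $\beta$ is simple and $x\in\C e_i$. The case $\beta=0\ne\alpha$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The ideal $J=\ker\theta$ is the annihilator of $\cc_\P$. This category contains the trivial module and is closed under tensor products, so $J$ is a coideal. Suppose $J\ne0$. A coalgebra map from a pointed coalgebra is injective once it is injective on each space of skew-primitive elements \cite[\S\S5.3--5.4]{M}. So $J$ contains a nonzero skew-primitive element. After multiplication by a group-like element it is as in Lemma \ref{prim}. Since $J$ is $Q$-graded, it contains some $e_i$, some $f_i$, or some $1-k_\mu$ with $\mu\ne0$. In the first two cases it contains $1-k_i^2$.

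Thus some $k_\mu$ with $\mu\ne0$ acts trivially on all of $\cc_\P$. The weights of a fundamental module span the weight space of $\g$, so no fundamental module lies in $\cc_\P$. By Proposition \ref{adm}, no pair is admissible.

If no pair is admissible, the simple objects of $\cc_\P$ are the $L(\epsilon)$. The $k_i$ are diagonalizable, so $\K_i^2=1$ in $\B$. Conjugating by $\K_i^2$ gives $\E^\pm_{i,a,m}=0$, and hence $\HH_{i,a,m}=0$. The $2^{|I|}$ modules $L(\epsilon)$ show that there is no further relation.
\end{proof}

\subsection{Proof of Theorem \ref{basis}}
In $\B_\n$, the nonzero $1_\gamma$ are the primitive idempotents of $\B_\n^0$, and the $\y^\gamma_{i,r}1_\gamma$ are nilpotent. So almost all elements \eqref{elts} vanish in $\B_\n$, which gives convergence. By linear compactness, it remains to show that they span each $\B_\n$ and that no nontrivial infinite combination is zero.

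\smallskip
\emph{Spanning.} List the simple $\B_\n$-modules as $L(\gamma_1),\dots,L(\gamma_N)$, with the heights of the highest weights nonincreasing. All $\gamma_k$ lie in $\mathcal D_\P$. Let $J_k$ be the ideal generated by $1_{\gamma_1},\dots,1_{\gamma_k}$. Then $J_N=\B_\n$, since the quotient has no simple module. Fix $k$, and put $\gamma=\gamma_k$ and $D=\B_\n/J_{k-1}$. It suffices to show that the elements \eqref{elts} for this $\gamma$ span $D1_\gamma D$.

No weight of a $D$-module is higher than that of $\gamma$, so $x_i^+[f]1_\gamma=0$ in $D$. The algebra $\Lambda=D^01_\gamma$ is commutative and local, and it acts on $D1_\gamma$ from the right. The left module $D1_\gamma\otimes_\Lambda\C$ is a quotient of $W(\gamma)$. Nakayama's lemma gives $D1_\gamma=\sum_l\F_l^\gamma\Lambda$. Applying $*$, which fixes all the idempotents, gives $1_\gamma D=\sum_l\Lambda(\F_l^\gamma)^*$.

Finally, $\Lambda$ is generated by the $\y^\gamma_{i,r}1_\gamma$. Indeed, $k_i1_\gamma$ is a multiple of $1_\gamma$. By (F5), $P_i(u)1_\gamma$ has degree at most $\lambda_i$, and its coefficients are polynomials in $h_{i,1},\dots,h_{i,\lambda_i}$ times $1_\gamma$. They determine the $\Phi_i[z^n]1_\gamma$ with $n\ge1$, and the positive powers of $z$ span $\C[z^{\pm1}]/(p_i)$.

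\smallskip
\emph{Independence.} Consider a nontrivial combination
\[
x=\sum_{\gamma,k,l}\F_k^\gamma\,c^\gamma_{kl}(\y^\gamma)\,1_\gamma(\F_l^\gamma)^*,
\]
where the $c_{kl}^\gamma$ are formal power series. Among the $\gamma$ with some $c^\gamma_{kl}\ne0$, fix one whose weight has least height, and drop it from the superscripts. We construct a module on which $x$ is nonzero.

Order the factors of $\gamma$ as in (F3). Let $S=\C[[t_1,\dots,t_n]]$, with maximal ideal $\m$ and fraction field $\mathbb K$. The action of $U$ on \eqref{tensor} is a Laurent polynomial in the $b_k$. Replacing $b_k$ by $z_k=b_k(1+t_k)$ gives a $U$-module $T$, free over $S$, with $T/\m T=W(\gamma)$. Let $v$ be its highest vector.

Each $T/\m^NT$ is an iterated extension of copies of $W(\gamma)$, so it lies in $\cc_\P$. Hence $\B$ acts $S$-linearly on $T$, and $1_\gamma T=Sv$. By Nakayama's lemma the $\F_kv$ form an $S$-basis of $T$. By (F2) and Burnside's theorem, the image of $U$ spans $\End_{\mathbb K}(\mathbb K\otimes_ST)$. So $\mathbb K\otimes_ST$ is simple.

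We claim that the maps $1_\gamma\F_l^*:T\to Sv$ are linearly independent over $\mathbb K$. Define $\langle y\rangle$ by $1_\gamma yv=\langle y\rangle v$, for $y\in\mathbb K\otimes\B$. Then $\langle y^*\rangle=\langle y\rangle$, by the decomposition $U=U^-U^0U^+$ and continuity. Let $\F$ be a $\mathbb K$-linear combination of the $\F_l$ with $1_\gamma\F^*=0$ on $T$. Then $\langle y\F\rangle=\langle\F^*y^*\rangle=0$ for all $y$, so $\F v$ generates a proper submodule. Thus $\F v=0$, and the combination is trivial. This proves the claim. It follows that the operators $\F_k1_\gamma\F_l^*$ on $T$ are independent over $\mathbb K$.

The element $\y_{i,r}$ acts on $v$ by
\[
\eta_{i,r}=\frac{1-q_i^{-2r}}{r(q-q^{-1})}\sum_{k:\,j_k=i}(z_k^r-b_k^r)\in\m.
\]
The Jacobian of these $n$ series is a nonzero multiple of a product of Vandermonde determinants. So if a power series $c$ has $c(\eta)=0$, the chain rule shows that its first partial derivatives have the same property. By induction all derivatives of $c$ vanish at the origin, and $c=0$.

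By the choice of $\gamma$, every other $1_{\gamma'}$ that occurs in $x$ kills $T$. So $x$ acts on $T$ as $\sum_{k,l}c_{kl}(\eta)\,\F_k1_\gamma\F_l^*$, which is not zero. \qed

\section{The Serre relations}\label{serre}
\subsection{Proof of Theorem \ref{km}}
By Proposition \ref{dict}, Lemma \ref{rational}, Proposition \ref{poles} and Lemma \ref{auto}, it remains to show that \eqref{Serre} and \eqref{cyc} are equivalent on a smooth representation.

Fix points $a_k\in\P_{i_k}$ as in \S\ref{cycdef}, not necessarily in cyclic position. Let $M$ be the $R$-module with generators $X_\pi$ and relations
\begin{equation}\label{swap}
\ell_{kl}X_\pi+\ell_{lk}X_{\pi'}=0,
\end{equation}
where $k$ immediately precedes $l$ in $\pi$, and $\pi'$ is obtained by exchanging them. By \eqref{R3}, elements of $M$ act on any smooth representation. Let
\[
\mathsf S=\sum_{\sigma\in\mathfrak S_s}\sum_{r=0}^s(-1)^r\binom sr_{\!q_i}X_{(\sigma(1),\dots,\sigma(r),0,\sigma(r+1),\dots,\sigma(s))}\in M.
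\]
As in Proposition \ref{dict}, \eqref{Serre} holds if and only if $R\,\mathsf S$ acts by zero for all choices of points.

There is an $R$-linear map $\varepsilon$ from $M$ to the fraction field of $R$, given by
\[
\varepsilon(X_\pi)=\sgn(\pi)\prod_{k\text{ precedes }l\text{ in }\pi}\ell_{kl}^{-1}.
\]
Jing's identity \cite{Ji,DJ}, with parameter $q_i$, states that $\varepsilon(\mathsf S)=0$.

Following \cite[\S5.2]{Y}, draw an arrow $k\to l$ when $\ell_{kl}$ is not a unit. As $q$ is not a root of unity, any directed cycle passes through $0$. A simple cycle through $0$ and $n$ other vertices forces $2B_{ij}+(n-1)B_{ii}=0$, that is, $n=s$. So either there is no directed cycle, or the points are in cyclic position after renumbering $a_1,\dots,a_s$.

\smallskip
\emph{No cycle.} This case is \cite[Proposition 5.3]{Y}. Choose an ordering $\pi_0$ in which all arrows point forward. Any $\pi$ can be sorted into $\pi_0$ by exchanges \eqref{swap} in which $\ell_{kl}$ is a unit. So $M=RX_{\pi_0}$. Then $\varepsilon$ is injective, and $\mathsf S=0$.

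\smallskip
\emph{Cyclic position.} Put $w_\pi=u_\pi X_\pi$ and $w=\sum_rw_{c_r}$. We show that $\mathsf S$ is a unit times $w$, which finishes the proof. For $s=1$ we have $w=a_0\mathsf S$, so let $s\ge2$.

Put $\tau_k=t_k-t_{k+1}$, and let $\Gamma(\pi)\subset\Z/(s+1)$ be the set of $k$ such that $k+1$ precedes $k$ in $\pi$. These sets are exactly the nonempty proper subsets, and they encode the acyclic orientations of a cycle. The relation \eqref{swap} reads $\tau_kw_\pi=w_{\pi'}$ if $l=k+1$, and $w_\pi=w_{\pi'}$ if $l\ne k\pm1$.

Any two linear extensions of a partial order are connected by exchanges of adjacent incomparable elements. So $w_\pi$ depends only on $\Gamma=\Gamma(\pi)$, and we call it $w_\Gamma$. Suppose $k\notin\Gamma$ and $\Gamma\cup\{k\}$ is proper. Contracting the edge from $k$ to $k+1$ leaves the orientation acyclic, so in some $\pi$ with $\Gamma(\pi)=\Gamma$ the entries $k,k+1$ are adjacent. Hence $M$ is presented by the generators $w_\Gamma$ and the relations
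\[
w_{\Gamma\cup\{k\}}=\tau_kw_\Gamma\qquad(k\notin\Gamma,\ \Gamma\cup\{k\}\text{ proper}).
\]
In particular $M$ is generated by the $w_r=w_{\{r\}}=w_{c_r}$, and $\tau_kw_r=\tau_rw_k$.

We have $\varepsilon(w_r)=\tau_r/(\tau_0\cdots\tau_s)$, so $\varepsilon(w)=0$. Modulo $Rw$, an element of $\ker\varepsilon$ has the form $\sum_{r\ge1}g_rw_r$ with $\sum_{r\ge1}g_r\tau_r=0$. The sequence $\tau_1,\dots,\tau_s$ is regular, so such an element is a combination of the $\tau_kw_r-\tau_rw_k$, and is zero. Therefore $\ker\varepsilon=Rw$, and $\mathsf S=gw$ for some $g\in R$.

The presentation gives an $R$-linear map from $M$ to the residue field $\C$ that sends $w_{\{0\}}$ to $1$ and every other $w_\Gamma$ to $0$. The only ordering with $\Gamma(\pi)=\{0\}$ is $c_0$, and $X_{c_0}$ has coefficient $(-1)^s$ in $\mathsf S$. So $\mathsf S$ has nonzero image, and $g$ is a unit. \qed

\subsection{Proof of Proposition \ref{counter}}
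Here $s\ge2$. The $\ell$-weight $\gamma$ has a simple pole at each $(i,a_k)$ and a pole of order $s$ at $(j,b)$. Let $v$ be the highest vector and write $F_{k,m}=E^-_{i,a_k,m}$. Let $\xi(v')$ be the coefficient of $v$ in $E^+_{i,a_1,0}\cdots E^+_{i,a_s,0}\,v'$. The $a_k$ are distinct, so \eqref{R2} gives
\begin{equation}\label{xi}
\xi(F_{1,m_1}\cdots F_{s,m_s}v)=\prod_{k=1}^s\gamma(H_{i,a_k,m_k}).
\end{equation}
This is nonzero if all $m_k=0$, and zero otherwise. Call the nonzero value $\kappa$.

Suppose that \eqref{young} kills $v$. Applying $E^+_{j,b,n}$ and then $\xi$, we get
\begin{equation}\label{test}
\sum_{r=0}^s(-1)^r\binom sr_{\!q_i}\xi\bigl(F_{r+1,0}\cdots F_{s,0}\,H_{j,b,n}\,F_{1,0}\cdots F_{r,0}\,v\bigr)=0\qquad(n\ge0).
\end{equation}
By \eqref{hE}, the span of the vectors $F_{1,m_1}\cdots F_{r,m_r}v$ is $U^0$-stable. So is the span of those with some $m_k>0$. On the quotient, $U^0$ acts by $\gamma\prod_{k\le r}A_{i,a_k}^{-1}$.

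Let $0<r<s$. For $k>l\ge1$ the series $\ell_{kl}$ is a unit, so \eqref{swap} lets us sort the word $(r+1,\dots,s,1,\dots,r)$ into increasing order. The resulting coefficient is divisible by $\ell_{r,r+1}$, which has no constant term. By \eqref{xi}, the $r$th term of \eqref{test} vanishes.

The two remaining terms give $\kappa\bigl(\gamma(H_{j,b,n})+(-1)^s\gamma'(H_{j,b,n})\bigr)=0$ for all $n$, where $\gamma'=\gamma\prod_{k=1}^sA_{i,a_k}^{-1}$. So $\gamma_j(u)+(-1)^s\gamma'_j(u)$ is regular at $b^{-1}$. But
\[
\gamma_j(u)+(-1)^s\gamma_j'(u)=\gamma_j(u)\Bigl(1+(-1)^sq_i^{s(s-1)}\prod_{k=1}^{s-1}\frac{1-q_i^{-2k}bu}{1-q_i^{2k}bu}\Bigr).
\]
The bracket is a nonconstant rational function of degree $s-1$, so it cannot cancel a pole of order $s$. This contradiction proves the first statement.

For the second, there is a homomorphism $\B\to\A$ that is the identity on generators, and \eqref{young} is a defining relation of $\A$. An $\A$-module pulling back to $L(\gamma)$ would give a $\B$-module structure on $L(\gamma)$ in which \eqref{young} vanishes. By Theorem \ref{main}(ii) there is only one $\B$-module structure, and in it \eqref{young} does not vanish. \qed

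\begin{rem}
In the proof of \cite[Proposition 5.4]{Y}, the series produced by reordering are treated as independent of $r$. They do depend on $r$, and this dependence accounts for the coefficients $u_{c_r}$ in \eqref{cyc}.
\end{rem}

\section{Examples and first applications}\label{apps}
\subsection{An explicit basis in rank 1}\label{rankone}
Let $\g=\slt$. Then $\mathcal D_\P$ consists of the $\gamma=\pm\prod_{a\in\P}Y_a^{n_a}$, where $\n$ runs over the levels.

\begin{prop}
In Theorem \ref{basis}, one may take the $\F^\gamma_k$ to be the $2^{|\n|}$ strictly increasing products of the $\E^-_{a,m}$, $m<n_a$, ordered as in Lemma \ref{wedge}.
\end{prop}
\begin{proof}
For distinct $b_k$, the $\ell$-weight spaces of \eqref{tensor} are one-dimensional. Then \eqref{hE} with $n=1$ gives $E^\pm_{a,m}=0$ for $m\ge1$, and Proposition \ref{poles} gives $E^\pm_{a,0}=0$ unless $a$ is one of the $b_k$. So $x^\pm[f\prod_k(z-b_k)]$ acts by zero. This is a polynomial identity in the $b_k^{\pm1}$, so it holds for all values. Thus $W(\gamma)$ is a $\B_\n$-module. It has dimension $2^{|\n|}$, and Lemma \ref{wedge} applies.
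\end{proof}

\subsection{Coproducts}\label{coprod}
Let $\g$ be simple. Since $\cc_\P$ is closed under tensor products, Theorem \ref{main}(ii) shows that the standard coproduct extends uniquely to a continuous map $\B\to\B\,\widehat\otimes\,\B=\varprojlim\B_\n\otimes\B_\n$.

\begin{prop}
If some $(j,b)$ is admissible, no homomorphism $\B\to\B\,\widehat\otimes\,\B$ sends every $\phi_i^+(u)$ to $\phi_i^+(u)\otimes\phi_i^+(u)$.
\end{prop}
\begin{proof}
Such a map would make $L(Y_{j,b})^{\otimes2}$ a module with a highest $\ell$-weight vector $v$ of $\ell$-weight $Y_{j,b}^2$, in which $h_{j,1}$ is a scalar on the space of weight $2\omega_j-\alpha_j$. Then \eqref{hE} forces $E^-_{j,b,1}v=0$, and so $H_{j,b,1}v=0$. But $Y_{j,b}^2$ has a double pole at $(j,b)$.
\end{proof}

\subsection{Triangular decomposition}\label{triang}
Let $\g$ be simple. Multiplication maps $\varprojlim\B_\n^-\otimes\B_\n^0\otimes\B_\n^+$ onto $\B$. It was suggested in \cite{Y} that a triangular decomposition might hold for $q$-stable sets $\P_i$. For the completion used here it does not.

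\begin{prop}
If some $(j,b)$ is admissible, this map is not injective.
\end{prop}
\begin{proof}
Let $e^{(k)}$ and $f^{(k)}$ be the divided powers of $e=x_j^+[1]$ and $f=x_j^-[1]$. Let $\pi_n$ be the projection onto the eigenspace $k_j=q_j^n$. The element $\sum_{k\ge0}(-1)^kf^{(k)}\otimes\pi_{2k-1}\otimes e^{(k)}$ is nonzero, because $\pi_{-1}\ne0$ on $L(Y_{j,b})$. Its image is $x=\sum_k(-1)^kf^{(k)}e^{(k)}\pi_{-1}$. We have
\[
ef^{(k)}e^{(k)}\pi_{-1}=\bigl([k+1]_{q_j}f^{(k)}e^{(k+1)}+[k]_{q_j}f^{(k-1)}e^{(k)}\bigr)\pi_{-1},
\]
so $ex=0$. In a finite-dimensional module, $e$ is injective on the image of $\pi_{-1}$. Hence $x=0$.
\end{proof}

\subsection{Comment on the hypotheses}
Theorem \ref{main}(i) fails at roots of unity. Suppose $q^l=1$ and $q^2\ne1$. The evaluation homomorphism to $U_q(\slt)$ \cite{CP1} sends $x^+[g]$ to $g(k)e$ and $x^-[g]$ to $fg(k)$. So the truncation \eqref{trunc} with $p=z^l-1$ maps onto the infinite-dimensional algebra $U_q(\slt)/(k^l-1)$.

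For $\g$ indecomposable of infinite type, the algebras $\B_\n$ are too small. By Lemma \ref{wedge} each $x_i^-[1]$ is nilpotent in $\B_\n$, so no integrable highest weight module of dimension greater than one factors through it. This is why Theorem \ref{km} imposes finiteness on each vector separately.

\end{document}
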